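\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sO}{\mathcal O}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\Spl}{\mathcal Spl}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\dR}{{\bf R}}
\newcommand{\dL}{{\bf L}}

\begin{document}

\title{Minimal lifts and Poisson strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

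\begin{abstract}
Rains showed that a Poisson birational morphism of surfaces $X\to Y$ divides
the moduli space of simple sheaves of homological dimension $\le 1$ on $Y$
into Poisson strata, and that ``minimal lift'' identifies each stratum,
together with its bracket, with an open subspace of the moduli space on $X$.
We give a short proof of this theorem, over any base and in any
characteristic. It needs no factorization of moduli problems through point
blowups, no symplectic leaves, and no structure theory for sheaves with
trivial direct image.
\end{abstract}

\tableofcontents

\section{Introduction}

A Poisson structure on a smooth projective surface $Y$ gives a bracket on the
moduli space $\Spl_Y$ of simple sheaves
\cite{Tyurin,Bottacin,HM}. To compare these brackets across a birational
morphism $\pi:X\to Y$, Rains \cite{Rains} introduced the minimal lift
$\pi^{*!}M$ of a sheaf $M$ of homological dimension $\le 1$, namely the image
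of the natural map $\pi^*M\to\pi^!M$. This operation jumps in families, and so
stratifies the space $\Spl_{Y,\le1}$ of simple sheaves on which it is defined.
The main result of that paper \cite[Thm.~7.8]{Rains} says that when $\pi$ is
Poisson, each stratum is a Poisson subspace, and $\pi^{*!}$ is a Poisson
isomorphism from it onto an open subspace of $\Spl_{X,\le1}$. The subject is
also treated in the monograph \cite[Ch.~4]{RainsBook}.

The proof in \cite{Rains} is an induction on point blowups. For one blowup, it
classifies the ``invisible'' sheaves (those killed by $\dR\pi_*$), and uses the
classification to compute the strata and to characterize minimal lifts by the
vanishing of two $\Hom$ spaces. That the strata are Poisson is then deduced
from a description of the symplectic leaves of $\Spl_Y$, which in turn rests on
a birational classification of Poisson surfaces.

Our aim is to prove the same theorem (Theorem \ref{thm:main} below) without any
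of these steps. We start from the fact that $\pi^*M\to\pi^!M$ is multiplication
by the Jacobian determinant $s$ of $\pi$. A minimal lift is therefore a
factorization
\[
\pi^*M\xrightarrow{\ i\ }N\xrightarrow{\ j\ }\pi^!M,\qquad ji=s,
\]
with $i$ surjective and $j$ injective, and the whole theorem can be read off
from this factorization. First, surjectivity of $i$ and injectivity of $j$
spread from one fiber of a family to its neighbors, and this makes $\pi^{*!}$
an open immersion on each stratum. Second, a cotangent vector $a$ at $M$ gives
the cotangent vector $i\circ\pi^*a\circ j$ at $N$, and cyclicity of the trace
shows that this preserves the bracket. Third, the resulting identity computes
the restriction of $\{f,g\}$ to a stratum from the restrictions of $f$ and $g$.
So the stratum is automatically Poisson, and needs no separate argument.

The theorem compares two brackets, and the Jacobi identity plays no part in our
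proof. We neither use nor reprove that identity, for which see
\cite{Bottacin,HM} and \cite[Thm.~3.2]{Rains}. In particular, no surface needs
to be excluded in characteristic $2$. The argument also takes place in
families, so it applies where the moduli spaces are singular or nonreduced.

Several ingredients come from earlier work. The formula for $\pi^!$ and the
proof of Lemma \ref{lem:lift} are those of \cite[\S4]{Rains}, and the identity
$j\alpha_Xi=\pi^*\alpha_Y$ used in Lemma \ref{lem:trace} corresponds to
\cite[Lem.~7.3]{Rains}, where it is proved with invisible sheaves. For one
blowup and stable sheaves, Nakajima and Yoshioka \cite[Prop.~3.32]{NY} had
already identified Brill--Noether strata with open subsets of moduli spaces on
the blowup. Openness of the surjectivity of $i$ is used in that setting in
\cite[Prop.~3.12]{KT}. Computing with traces and Kodaira--Spencer classes is
the standard method for forms on moduli of sheaves \cite[Ch.~10]{HL}. We prove
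everything that we need from these sources.

Section 2 fixes notation and states the general facts we quote, and Section 3
recalls the definition of the bracket. The proof proper is in Section 4, which
gives the open immersion, and Section 5, which compares the brackets.

\section{Poisson surfaces and duality}

Fix a Noetherian base scheme $S$. (Any base reduces to this case, as our data
are finitely presented and our constructions are local on $S$ and commute with
base change.) A {\em surface} is a smooth projective $S$-scheme with
geometrically irreducible fibers of dimension $2$. A {\em Poisson structure} on
a surface $Y$ is a map $\alpha_Y:\omega_Y\to\sO_Y$ which is nonzero on each
fiber, where $\omega_Y=\omega_{Y/S}$.

Throughout, $\pi:X\to Y$ is an $S$-morphism of surfaces which is birational on
each fiber. Pullback of $2$-forms is a map $\pi^*\omega_Y\to\omega_X$, that is,
a section
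\[
s\in\Gamma(X,\omega_\pi),\qquad \omega_\pi:=\omega_X\otimes\pi^*\omega_Y^{-1}.
\]
If $X$ and $Y$ carry Poisson structures, then $\pi$ is Poisson exactly when
\begin{equation}\label{eq:poisson}
\alpha_X\,s=\pi^*\alpha_Y.
\end{equation}

The letter $T$ denotes an $S$-scheme of finite type, and we keep the notation
$\pi$, $s$, etc.\ after base change to $T$. A subscript $t$ denotes a geometric
fiber. A {\em family} on $Y$ is a $T$-flat coherent sheaf on $Y_T$; as $Y$ is
smooth, it is a perfect complex. To {\em shrink} $T$ is to replace it by an
open neighborhood of a given $t$. By properness, an open condition that holds
along $Y_t$ holds on all of $Y_T$ after shrinking, and likewise for $X$.

We use three standard facts.
\begin{itemize}
\item[(F)] {\em The fiber criterion} \cite[11.3.7]{EGA}. Let $f:G_1\to G_2$ be
a map of coherent sheaves on a $T$-scheme of finite type, with $G_2$ flat over
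$T$. At any point, the restriction of $f$ to the fiber is injective if and only
if $f$ is injective with $T$-flat cokernel. The points where this holds form an
open set.
\item[(B)] {\em Base change.} If $N$ is a family on $X$, the derived
restriction of $\dR\pi_*N$ to $Y_t$ is $\dR\pi_*N_t$.
\item[(D)] {\em Duality} \cite{RD,Conrad}. There is a trace
$\tau:\dR\pi_*\omega_\pi\to\sO_Y$ which makes
$\pi^!:=\dL\pi^*({-})\otimes\omega_\pi$ right adjoint to $\dR\pi_*$, with
counit $1\otimes\tau$. Over an open set where $\pi$ is an isomorphism, $\tau$
is inverse to $s$. For $T=\Spec A$ and an $A$-module $F$, the Serre traces
$\int_Y:H^2(Y_T,\omega_Y\otimes_AF)\to F$ and $\int_X$ satisfy
$\int_X=\int_Y\circ\,\tau$.
\end{itemize}
The fibers of $\pi$ have dimension $\le1$, so $R^p\pi_*$ vanishes on coherent
sheaves for $p\ge2$.

\begin{lem}\label{lem:jac}
Over any $T$, the maps
\[
\sO_Y\to\dR\pi_*\sO_X\xrightarrow{\ s\ }\dR\pi_*\omega_\pi
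\xrightarrow{\ \tau\ }\sO_Y
\]
are isomorphisms, and their composite is the identity. In particular,
$\int_Xs\,\pi^*\eta=\int_Y\eta$ for $\eta\in H^2(Y_T,\omega_Y\otimes_AF)$.
\end{lem}

\begin{proof}
The first map is an isomorphism on geometric fibers
\cite[V.3.4, V.5.4]{Hartshorne}, hence an isomorphism by (B) and Nakayama's
lemma. By (D), $\tau$ is the dual of the first map, so it too is an
isomorphism. The composite is a function on $Y_T$, and thus comes from $T$. It
equals $1$ on the open set over which $\pi$ is an isomorphism, and this set
meets every fiber. So the composite is $1$, and the remaining claims follow.
\end{proof}

\section{The bracket on the moduli space}

The \'etale sheafification of the functor of families with simple fibers is an
algebraic space $\Spl_Y$, locally of finite type over $S$ \cite{AK}. A
{\em chart} of $\Spl_Y$ is such a family $M$ over an affine scheme $T$ for
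which $T\to\Spl_Y$ is \'etale. The charts cover $\Spl_Y$.

For a perfect complex $M$ and any complex $G$, the evaluation map
$M^\vee\otimes^{\dL}M\to\sO$ gives a trace
$\tr:\Hom(M,M\otimes^{\dL}G)\to H^0(G)$. It is natural in $G$ and commutes with
derived pullback. It is also cyclic: if $N$ is perfect, then
$\tr(iv)=\tr(vi)$ for $i:M\to N$ and $v:N\to M\otimes^{\dL}G$. Here and below,
we omit identity factors and shifts when composing maps.

Let $M$ be any family over $T=\Spec A$, and put
$\Omega=\Gamma(T,\Omega_{T/S})$. Pulling $M$ back along $A\to A\oplus\Omega$,
$f\mapsto f+df$, gives an extension of $M$ by $M\otimes_A\Omega$, which is
functorial in $M$. Its class is the Kodaira--Spencer class
$\kappa_M\in\Ext^1(M,M\otimes_A\Omega)$. For
$a,b\in\Ext^1(M,M\otimes\omega_Y)$, set
\[
d_M(a):=\int_Y\tr(\kappa_M\,a)\in\Omega,
\qquad
B_M(a,b):=\int_Y\tr(a\,\alpha_Y\,b)\in A.
\]
Both commute with base change in $T$. The following well-known fact (compare
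\cite{Lehn} and \cite[Lem.~3.3]{Rains}) is what allows the bracket to be
defined.

\begin{lem}\label{lem:cotangent}
On a chart, $d_M:\Ext^1(M,M\otimes\omega_Y)\to\Omega$ is an isomorphism.
\end{lem}

\begin{proof}
Let $F$ be a finite $A$-module. The group $\Ext^1(M,M\otimes_AF)$ classifies
lifts of $M$ to $\Spec(A\oplus F)$. These are the same as lifts of
$T\to\Spl_Y$, because the stack of simple sheaves is a $\mathbb G_m$-gerbe over
$\Spl_Y$ and $F$ has no higher cohomology on $T$. As the chart is \'etale,
$\kappa_M$ therefore induces a bijection
$\Hom(\Omega,F)\cong\Ext^1(M,M\otimes_AF)$.

The fibers of $M$ are simple, so the perfect complex $K=\dR\Hom(M,M)$ has the
form $A\oplus[K^1\to K^2]$, with $K^p$ finite projective in degree $p$. By
Serre duality, the trace pairing identifies $K^\vee$ with
$\dR\Hom(M,M\otimes\omega_Y)[2]$. Hence
\[
\Ext^1(M,M\otimes_AF)=\ker(K^1\otimes F\to K^2\otimes F)
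=\Hom(\Ext^1(M,M\otimes\omega_Y),F).
\]
Thus composition with $d_M$ is a bijection for every $F$, and Yoneda's lemma
applies.
\end{proof}

Tyurin's bracket on $\Spl_Y$ is the biderivation given on charts by
\[
\{f,g\}_Y:=B_M(a,b),\qquad\text{where } d_M(a)=df,\quad d_M(b)=dg.
\]
This is the bracket of \cite[\S3]{Rains}. A morphism is {\em Poisson} if it
preserves brackets. A locally closed subspace with ideal $I$ is {\em Poisson}
if, on charts, $\{f,g\}_Y\in I$ whenever $f$ or $g$ lies in $I$; it then
inherits a bracket.

\section{Minimal lifts in families}

We say that a family has homological dimension $\le1$ if all its fibers do. The
next lemma is a variant of \cite[Lem.~4.3]{Bridgeland}. It shows in particular
that such sheaves form an open subspace $\Spl_{Y,\le1}\subset\Spl_Y$.

\begin{lem}\label{lem:spread}
Let $G$ be a bounded complex of coherent sheaves on $Y_T$ whose derived
restriction to $Y_t$ is a sheaf of homological dimension $\le1$. After
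shrinking $T$, $G$ is a family of homological dimension $\le1$, locally
resolved by a map $V_1\to V_0$ of vector bundles which is injective on every
fiber.
\end{lem}

\begin{proof}
At a point of $Y_t$, a minimal free resolution of the stalk of $G$ stays
minimal when restricted to the fiber. It therefore has the form $V_1\to V_0$,
and is injective on that fiber. Extend it to a neighborhood and apply (F).
\end{proof}

\begin{defn}
For a family $M$ of homological dimension $\le1$ on $Y$, the {\em minimal lift}
$\pi^{*!}M$ is the image of $s:\pi^*M\to\pi^*M\otimes\omega_\pi$, and $Q(M)$ is
the cokernel. We call $M$ {\em admissible} if $Q(M)$ is flat over $T$.
\end{defn}

The next lemma shows that $s$ is the map $\pi^*M\to\pi^!M$ obtained from
adjunction, so this agrees with the definition in \cite{Rains}.

\begin{lem}\label{lem:lift}
Let $M$ be a family of homological dimension $\le1$ on $Y$. Then
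$\dL\pi^*M=\pi^*M$ and $\pi^!M=\pi^*M\otimes\omega_\pi$ are families of
homological dimension $\le1$. The maps $\pi^*M\to\pi^{*!}M\to\pi^!M$ identify
the derived direct images of all three sheaves with $M$, and $s$ is the only
map $\pi^*M\to\pi^!M$ whose direct image is the identity.
\end{lem}

\begin{proof}
Resolve $M$ locally by $V_1\to V_0$ as in Lemma \ref{lem:spread}. On each
integral surface $X_t$, the map $\pi^*V_1\to\pi^*V_0$ is generically injective,
hence injective. Now (F) gives the first claim.

By Lemma \ref{lem:jac} and the projection formula,
$\dR\pi_*\pi^*M=M=\dR\pi_*\pi^!M$, and $s$ induces the identity. Uniqueness
follows from $\Hom(\pi^*M,\pi^!M)=\Hom(M,\pi_*\pi^!M)$. Since $R^2\pi_*=0$, the
quotient $\pi^{*!}M$ of $\pi^*M$ has no higher direct images. Finally,
$M\to\pi_*\pi^{*!}M\to M$ is the identity and its second arrow is injective, so
both arrows are isomorphisms.
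\end{proof}

\begin{lem}\label{lem:adm}
A family $M$ of homological dimension $\le1$ is admissible if and only if
$(\pi^{*!}M)_t\to\pi^{*!}(M_t)$ is an isomorphism for all $t$. In that case
$\pi^{*!}M$ is a family of homological dimension $\le1$, its formation commutes
with any base change, and $\End(\pi^{*!}M_t)\cong\End(M_t)$.
\end{lem}

\begin{proof}
The sheaf $\pi^{*!}(M_t)$ is the image of $(\pi^{*!}M)_t\to\pi^!M_t$. So the
first claim is (F), applied to the inclusion in
\[
0\to\pi^{*!}M\to\pi^!M\to Q(M)\to0.
\]
If $Q(M)$ is flat, then all three terms are flat and the sequence stays exact
under base change. On a fiber, the middle term has homological dimension
$\le1$ and the last has homological dimension $\le2$, so the first has
homological dimension $\le1$. Lastly, $\End(\pi^{*!}M_t)$ injects into
$\Hom(\pi^*M_t,\pi^{*!}M_t)=\End(M_t)$, and this map is onto because
$\pi^{*!}$ is a functor.
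\end{proof}

We can now describe the stratification. Fix a relatively very ample bundle on
$X$. A coherent sheaf on $X_T$ has a flattening stratification
\cite[Lecture~8]{Mumford}: there are disjoint locally closed subschemes
$T_P\subset T$, indexed by Hilbert polynomials, such that the pullback of the
sheaf along $T'\to T$ is flat exactly when $T'\to T$ factors through
$\coprod T_P$. Being a cokernel, $Q(M)$ commutes with base change. Its
flattening strata on charts therefore glue to locally closed subspaces
$\cZ_P\subset\Spl_{Y,\le1}$, and
\[
\cZ:=\coprod_P\cZ_P
\]
is the moduli space of admissible families of simple sheaves. By Lemma
\ref{lem:adm}, this is the universal stratification over which the minimal
lifts of the fibers are the fibers of the flat family $\pi^{*!}M$. As in
\cite[\S7]{Rains}, a {\em stratum} is an open and closed subspace of some
$\cZ_P$ obtained by also fixing the numerical Chern classes of $M$ and
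$\pi^{*!}M$. We will only use that a stratum is open in some $\cZ_P$.

\begin{rem}
If $\pi$ blows up one point $p$, with exceptional curve $e$, then
$Q(M)=\sO_e(-1)\boxtimes M|_{p\times T}$. We recover the stratification by
$\dim(M\otimes\sO_p)$ of \cite[Lem.~7.6, Cor.~7.7]{Rains}. Compatibility with
fibers must be understood as part of ``flattening the minimal lift'' there. For
the family of ideal sheaves of points, the image of $s$ is $\pi^*M$, which is
flat, but its fiber at $p$ is not a minimal lift.
\end{rem}

The main step is that a deformation of a minimal lift is again a minimal lift.

\begin{prop}\label{prop:open}
Let $N$ be a family on $X$, and suppose $N_t\cong\pi^{*!}M_0$ for some sheaf
$M_0$ of homological dimension $\le1$ on $Y_t$. After shrinking $T$, the sheaf
$M:=\pi_*N$ is an admissible family and $N\cong\pi^{*!}M$.
\end{prop}

\begin{proof}
By (B) and Lemma \ref{lem:lift}, the derived restriction of $\dR\pi_*N$ to
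$Y_t$ is $M_0$. By Lemma \ref{lem:spread}, we may thus assume that
$\dR\pi_*N=M$ is a family of homological dimension $\le1$, with $M_t=M_0$. The
two adjunctions give maps
\[
\pi^*M\xrightarrow{\ i\ }N\xrightarrow{\ j\ }\pi^!M.
\]
By the triangle identities, each has direct image the identity of $M$. Hence
$ji=s$ by Lemma \ref{lem:lift}.

The map $i_t$ is adjoint to the base change isomorphism $M_t\to\pi_*N_t$, so it
is the defining surjection $\pi^*M_0\to\pi^{*!}M_0$. Its kernel is
$\ker(s_t)=\ker(j_ti_t)$, and so $j_t$ is injective. By Nakayama's lemma and
(F), we may shrink $T$ so that $i$ is surjective and $j$ is injective with flat
cokernel. Then $N$ is the image of $s$, and $Q(M)=\coker(j)$ is flat.
\end{proof}

\begin{cor}\label{cor:iso}
The simple sheaves on $X$ which are minimal lifts form an open subspace
$\cW\subset\Spl_{X,\le1}$, and $\pi^{*!}:\cZ\to\cW$ is an isomorphism with
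inverse $\pi_*$.
\end{cor}

\begin{proof}
Proposition \ref{prop:open} and Lemma \ref{lem:adm} show that $\cW$ is open,
and Lemma \ref{lem:adm} shows that $\pi^{*!}$ defines a morphism $\cZ\to\cW$.
As a map of \'etale sheaves, it is injective because $\pi_*\pi^{*!}M=M$. It is
surjective because, by the proposition, a family $N$ in $\cW$ is locally the
minimal lift of the admissible family $\pi_*N$, whose fibers are simple by
Lemma \ref{lem:adm}.
\end{proof}

\section{Comparison of brackets}

We now suppose that $X$, $Y$ and $\pi$ are Poisson. Let $T=\Spec A$, let $M$ be
a family of homological dimension $\le1$ on $Y$, and let
\[
\pi^*M\xrightarrow{\ i\ }N\xrightarrow{\ j\ }\pi^*M\otimes\omega_\pi
\]
be any factorization of $s$ through a family $N$. Given an $A$-module $F$ and
$u\in\Ext^n(M,M\otimes\omega_Y\otimes_AF)$, let $\tilde u$ be the composite
\[
N\xrightarrow{\ j\ }\pi^*M\otimes\omega_\pi
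\xrightarrow{\ \pi^*u\ }\pi^*M\otimes\omega_X\otimes_AF[n]
\xrightarrow{\ i\ }N\otimes\omega_X\otimes_AF[n],
\]
where we have used $\pi^*\omega_Y\otimes\omega_\pi=\omega_X$. Since $M$,
$\pi^*M=\dL\pi^*M$ and $N$ are flat over $A$, these tensor products and
pullbacks agree with the derived ones.

\begin{lem}\label{lem:trace}
For all $a,b\in\Ext^1(M,M\otimes\omega_Y)$, we have
\[
d_N(\tilde a)=d_M(a),\qquad B_N(\tilde a,\tilde b)=B_M(a,b).
\]
\end{lem}

\begin{proof}
By cyclicity,
$\tr(\tilde u)=\tr(\pi^*u\circ ji)=s\,\pi^*\tr(u)$. So for $n=2$, Lemma
\ref{lem:jac} gives
\begin{equation}\label{eq:trace}
\int_X\tr(\tilde u)=\int_Y\tr(u).
\end{equation}
The morphism $\pi$ is defined over $S$, so $\pi^*$ commutes with pullback along
$A\to A\oplus\Omega$, and $\kappa_{\pi^*M}=\pi^*\kappa_M$. Functoriality of
$\kappa$ then gives $\kappa_N\,i=i\,\pi^*\kappa_M$. Also,
$j\alpha_Xi=\alpha_Xs=\pi^*\alpha_Y$ by \eqref{eq:poisson}. Therefore
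\begin{align*}
\kappa_N\,\tilde a&=i\circ\pi^*\kappa_M\circ\pi^*a\circ j
=(\kappa_M\,a)^{\sim},\\
\tilde a\,\alpha_X\,\tilde b&=i\circ\pi^*a\circ(j\alpha_Xi)\circ\pi^*b\circ j
=(a\,\alpha_Y\,b)^{\sim}.
\end{align*}
Apply \eqref{eq:trace} to these two classes, with $F=\Omega$ and $F=A$
respectively.
\end{proof}

\begin{thm}\label{thm:main}
Suppose $\pi:X\to Y$ is a Poisson birational morphism of Poisson surfaces over
$S$, and let $\Sigma\subset\Spl_{Y,\le1}$ be one of the strata determined by
$\pi$. Then $\Sigma$ is a Poisson subspace, and $\pi^{*!}$ is a Poisson
isomorphism of $\Sigma$ onto an open subspace of $\Spl_{X,\le1}$.
\end{thm}

\begin{proof}
As $\Sigma$ is open in $\cZ$, Corollary \ref{cor:iso} shows that $\pi^{*!}$
maps it isomorphically onto an open subspace of $\Spl_{X,\le1}$.

Take a chart $M'$ of $\Spl_{Y,\le1}$ over $\Spec A'$, small enough that the
preimage of $\Sigma$ is a closed subscheme $T=\Spec(A'/I)$. Such charts cover
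$\Sigma$. Put $M=M'|_T$ and $N=\pi^{*!}M$. The composite
$T\to\Sigma\to\Spl_X$ is \'etale, so $N$ is a chart of $\Spl_X$.

Given $f,g\in A'$, choose $a',b'$ with $d_{M'}(a')=df$ and $d_{M'}(b')=dg$, and
let $a,b$ be their restrictions to $T$. By Lemma \ref{lem:trace},
$d_N(\tilde a)=d_M(a)=d(f|_T)$ and likewise $d_N(\tilde b)=d(g|_T)$. Using the
lemma again,
\[
\{f,g\}_Y\big|_T=B_M(a,b)=B_N(\tilde a,\tilde b)=\{f|_T,g|_T\}_X.
\]
The right-hand side vanishes if $f$ or $g$ lies in $I$, so $\Sigma$ is a
Poisson subspace. The same equation then says that the bracket it inherits is
the one pulled back from $\Spl_X$ by $\pi^{*!}$.
\end{proof}

\end{document}
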